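# Tight bounds for submodular-cost submodular cover and knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the approximability, in the value-oracle model, of the two problems studied by Iyer and Bilmes. For submodular-cost submodular cover, the optimal randomized polynomial-time ratio is

$$\Theta\Big(\min\Big\{\frac{H}{1-\kappa},\ \sqrt{\frac{nH}{\ln n}},\ \frac{n}{\ln n}\Big\}\Big),$$

where $\kappa$ bounds the curvature of the cost and $H$ is Wolsey's logarithmic factor. For submodular-cost submodular knapsack with budget violation $\sigma$, the optimal ratio is

$$1-\exp\Big(-\Theta\Big(\sigma(1-\kappa)+\frac{\sigma^2\ln n}{n}\Big)\Big),$$

until the full optimum becomes attainable at $\sigma=\Theta(n/\ln n)$. Both the algorithms and the lower bounds improve on earlier results. We also approximate any monotone submodular function everywhere within $O(\sqrt{n/\ln n})$, which matches the lower bound of Svitkina and Fleischer.

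## 1. Introduction

Let $V=\{1,\dots,n\}$ with $n\ge3$. A *polymatroid function* is a monotone submodular function $f:2^V\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. Write $f(i\mid S)=f(S\cup\{i\})-f(S)$. The function $f$ has *curvature at most* $\kappa\in[0,1]$ if $f(i\mid S)\ge(1-\kappa)f(i)$ whenever $i\notin S$. The case $\kappa=1$ is no restriction, and then $1/(1-\kappa)=\infty$.

For polymatroid functions $f$ and $g$, Iyer and Bilmes [1] study

$$\text{SCSC: }\min\{f(X):g(X)\ge c\},\qquad \text{SCSK: }\max\{g(X):f(X)\le b\}.$$

For SCSC we assume that $c\le g(V)$ and that $g$ is integer-valued with $\max_i g(i)\le d$, where $d\ge1$. Put $H=1+\ln d$. Solutions must satisfy the cover constraint exactly.

For SCSK, a *$[\rho,\sigma]$-approximation* is a set $X$ with $g(X)\ge\rho\cdot\mathrm{OPT}$ and $f(X)\le\sigma b$.

Functions are given by value oracles. Arithmetic operations and biased coin flips have unit cost. An algorithm *achieves* a guarantee if it meets it with probability at least $2/3$ on every instance. Our lower bounds restrict only the number of queries.

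### 1.1 Previous results

**Algorithms.** Goemans, Harvey, Iwata and Mirrokni [2] approximate $f$ everywhere within $O(\sqrt n\ln n)$ by the square root of a modular function. Using this and modular upper bounds, Iyer and Bilmes [1] obtain:

- ratio $O(\min\{H/(1-\kappa),\sqrt{nH}\ln n\})$ for SCSC (for the first term see also [5, 6]);
- the guarantees $[1-1/e,\ O(\min\{1/(1-\kappa),\sqrt n\ln n\})]$ and $[1/n,1]$ for SCSK.

A 2026 preprint of Duan [4, Lemma 7] improves the factor of [2] to $\sqrt n$. Substituting it into [1] gives $\sqrt{nH}$ for SCSC and $[1-1/e,\sqrt n]$ for SCSK. These are the best general bounds I know of. Other later work [7, 8] gives instance-dependent guarantees.

For modular $g$ with 0/1 weights, Svitkina and Fleischer [3] achieve cost ratio $5\sqrt{n/\ln n}$ while meeting half of the cover requirement.

**Lower bounds.** Svitkina and Fleischer [3] prove a lower bound of $\Omega(\sqrt{n/\ln n})$ for approximation everywhere. They prove the same bound for the cost ratio divided by the fraction covered, which corresponds to $\sigma/\rho$. Iyer and Bilmes [1] give the curvature-dependent version

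$$\frac{\sigma}{\rho}\ge\frac{n^{1/2-\varepsilon}}{1+(n^{1/2-\varepsilon}-1)(1-\kappa)}.$$

Both papers use $g(X)=|X|$, so their bounds do not grow with $H$ or with $\ln\frac1{1-\rho}$.

### 1.2 New results

Our algorithms take a parameter $L\in[1,n]$. They run in time $e^L\operatorname{poly}(n)$ and succeed with probability at least $1-e^{-n}$. The choice $L=\ln n$ gives polynomial time. For $\eta\ge1$ define

$$\Lambda(\eta)=1+\min\big\{6\sqrt{\eta n/L},\ 3n/L\big\}.$$

**Theorem 1 (cover).**

(a) SCSC can be approximated within $\min\{H/(1-\kappa),\Lambda(H)\}$. The ratio $1+3n/L$ is achievable even for real-valued $g$.

(b) For every integer $K\ge1$ there is $\delta_K>0$ such that the following holds for all sufficiently large $n$, all $d\ge1$ and all $\kappa\in[0,1]$. No algorithm making at most $n^K$ queries achieves ratio

$$\delta_K\min\big\{H/(1-\kappa),\ \sqrt{nH/\ln n},\ n/\ln n\big\}.$$

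**Theorem 2 (knapsack).** Let $\sigma\ge1$ and $t=\sigma(1-\kappa)+\sigma^2L/n$.

(a) SCSK has a $[1-e^{-t/160},\sigma]$-approximation algorithm. If $\sigma\ge12n/L$, it has a $[1,\sigma]$-approximation algorithm.

(b) There are absolute constants $C,\delta>0$ such that, if $L\ge\ln n$ and $\sigma\le\delta n/L$, no algorithm making at most $e^L$ queries achieves a $[1-e^{-Ct},\sigma]$-approximation.

**Theorem 3 (approximation everywhere and general constraints).**

(a) One can construct a function $\hat f$, evaluable in time $e^L\operatorname{poly}(n)$ without further queries, such that $f(X)\le\hat f(X)\le(1+6\sqrt{n/L})f(X)$ for all $X\subseteq V$.

(b) Suppose nonnegative modular costs can be minimized over $\mathcal C\subseteq2^V$ within a factor $\eta$ in polynomial time. Then any polymatroid function can be minimized over $\mathcal C$ within $\Lambda(\eta)$.

For polynomial time and unrestricted curvature, the comparison is as follows.

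| Quantity | Earlier algorithm | Earlier hardness | This paper |
|---|---|---|---|
| SCSC ratio, $H\le n/\ln n$ | $\sqrt{nH}$ | $\Omega(\sqrt{n/\ln n})$ | $\Theta(\sqrt{nH/\ln n})$ |
| SCSK, least $\sigma$ for $\rho=1-1/e$ | $\sqrt n$ | $\Omega(\sqrt{n/\ln n})$ | $\Theta(\sqrt{n/\ln n})$ |
| SCSK, best $\rho$ for $\sigma=1$ | $1/n$ | $O(\sqrt{(\ln n)/n})$ | $\Theta((\ln n)/n)$ |
| Approximation everywhere | $\sqrt n$ | $\Omega(\sqrt{n/\ln n})$ | $\Theta(\sqrt{n/\ln n})$ |

The case $d=1$ includes cardinality lower bounds and matroid spanning constraints. For monotone costs, it removes the constraint violation in [3].

Our algorithms are randomized, whereas those of [1, 2] are deterministic. We have not optimized constants.

## 2. A short list of modular upper bounds

For $S\subseteq V$ put $w_S(X)=\sum_{i\in X}f(i\mid S)$. We use the standard inequality [9]

$$f(X)\le f(S)+w_S(X)\qquad\text{for all }X\subseteq V. \tag{1}$$

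Telescoping the definition of curvature gives

$$(1-\kappa)\,w_\emptyset(X)\le f(X). \tag{2}$$

We will build a list of sets $S$ such that, for every set $O$, some member makes both $f(S)$ and $w_S(O)$ small.

**Procedure Sample$(\tau)$, for $\tau>0$.** Start with $S_0=\emptyset$. For $i=1,\dots,n$:

1. Compute $\mu_i=f(i\mid S_{i-1})$.
2. With probability $p_i=1/\max\{1,\mu_i/\tau\}$, set $S_i=S_{i-1}\cup\{i\}$. Otherwise set $S_i=S_{i-1}$.

Return $S=S_n$.

As in [3], we exploit rare samples that overlap the unknown set unusually heavily. The comparison of accepted and rejected elements below resembles the sampling lemma of Karger, Klein and Tarjan [10]. The additional point is that, when probabilities are inversely proportional to marginal costs, submodularity bounds the likelihood ratio of oversampling on every outcome.

**Lemma 4.** Fix $O\subseteq V$ and $q\in(0,1]$. With probability at least $\frac13\exp(-qf(O)/(2\tau))$, the output of Sample$(\tau)$ satisfies

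$$f(S)\le f(O)+3n\tau\qquad\text{and}\qquad w_S(O)\le3(1/q-1)f(O). \tag{3}$$

*Proof.* For every outcome, submodularity and telescoping give

$$\sum_{i\in S\cap O}\mu_i\le\sum_{i\in S\cap O}f(i\mid S_{i-1}\cap O)=f(S\cap O)\le f(O). \tag{4}$$

Let $P$ be the distribution of $S$. For the analysis, let $Q$ be the distribution obtained by replacing $p_i$ with

$$q_i=\begin{cases}\max\{p_i,q\},&i\in O,\\ p_i,&i\notin O.\end{cases}$$

The quantities $\mu_i,p_i,q_i$ are determined by $S_{i-1}$.

*Step 1: (3) is likely under $Q$.* Put $Y=\sum_{i\in S\setminus O}\mu_i$ and $Z=\sum_{i\in O\setminus S}\mu_i$. Since $f(S)=\sum_{i\in S}\mu_i$, inequality (4) gives $f(S)\le f(O)+Y$. Submodularity gives $w_S(O)\le Z$.

Conditioning the $i$-th term on $S_{i-1}$,

$$\mathbb E_QY=\mathbb E_Q\sum_{i\notin O}p_i\mu_i\le n\tau.$$

For $i\in O$ we have $q_i\ge q$, and so $1-q_i\le(1/q-1)q_i$. Therefore

$$\mathbb E_QZ=\mathbb E_Q\sum_{i\in O}(1-q_i)\mu_i\le(1/q-1)\,\mathbb E_Q\sum_{i\in O}q_i\mu_i=(1/q-1)\,\mathbb E_Q\sum_{i\in S\cap O}\mu_i.$$

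By (4), this is at most $(1/q-1)f(O)$. By Markov's inequality, each inequality in (3) fails with $Q$-probability at most $1/3$. So (3) holds with $Q$-probability at least $1/3$.

*Step 2: comparing $Q$ with $P$.* Fix an outcome $S$ with $Q(S)>0$. The ratio $Q(S)/P(S)$ is a product of one factor per element.

- An element outside $O$ contributes $1$.
- An element of $O\setminus S$ contributes $(1-q_i)/(1-p_i)\le1$.
- An element of $O\cap S$ contributes $q_i/p_i=\max\{1,q\mu_i/\tau\}$.

Since $\max\{1,z\}\le e^{z/2}$ for $z\ge0$, inequality (4) yields

$$\frac{Q(S)}{P(S)}\le\exp\Big(\frac q{2\tau}\sum_{i\in S\cap O}\mu_i\Big)\le\exp\Big(\frac{qf(O)}{2\tau}\Big).$$

Summing the resulting lower bound on $P(S)$ over the outcomes satisfying (3) proves the lemma. ∎

**Proposition 5.** Given $q\in(0,1]$, one can compute a list $\mathcal S$ of $O(e^Ln^2\ln n)$ sets, using $O(n)$ queries per set, with the following property. With probability at least $1-e^{-n}$, for every $O\subseteq V$ there is $S\in\mathcal S$ such that

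$$f(S)\le(1+3qn/L)f(O)\qquad\text{and}\qquad w_S(O)\le3(1/q-1)f(O). \tag{5}$$

*Proof.* Put $\emptyset$ in the list. This handles every $O$ with $f(O)=0$. For each $i$ with $f(i)>0$ and each integer $0\le j\le\lceil\log_2n\rceil$, add $\lceil6ne^L\rceil$ independent outputs of Sample$(\tau)$ with $\tau=2^jqf(i)/(2L)$.

Fix $O$ with $f(O)>0$, and let $i\in O$ maximize $f(i)$. Then $f(i)\le f(O)\le nf(i)$, so one of the chosen values satisfies

$$\frac{qf(O)}{2L}\le\tau\le\frac{qf(O)}L.$$

By Lemma 4, each run with this $\tau$ satisfies (5) with probability at least $e^{-L}/3$. All these runs fail with probability at most $e^{-2n}$. A union bound over the $2^n$ sets $O$ finishes the proof. ∎

## 3. The algorithms

### Proof of Theorem 3

Given $\eta$, take $q=1$ if $3n/L\le6\sqrt{\eta n/L}$. Otherwise take $q=\sqrt{\eta L/n}$, which is then less than $1$. In both cases (5) shows that, for every $O$,

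$$\min_{S\in\mathcal S}\big(f(S)+\eta\,w_S(O)\big)\le\Lambda(\eta)f(O). \tag{6}$$

For (a), use $\eta=1$. Store the numbers $f(S)$ and $f(i\mid S)$ for all $S\in\mathcal S$ and $i\in V$, and set

$$\hat f(X)=\min_{S\in\mathcal S}\big(f(S)+w_S(X)\big).$$

The two required inequalities are (1) and (6).

For (b), compute for each $S\in\mathcal S$ an $\eta$-approximate minimizer $X_S\in\mathcal C$ of $w_S$. Return the one with the least $f$-value. If $O$ is optimal, then

$$f(X_S)\le f(S)+w_S(X_S)\le f(S)+\eta\,w_S(O),$$

and (6) applies. ∎

### Proof of Theorem 1(a)

We use Wolsey's theorem [5]: if $g'$ is an integer-valued polymatroid function with singleton values at most $d$, the greedy algorithm minimizes any nonnegative modular cost subject to $g'(X)=g'(V)$ within a factor $1+\ln d$. (Elements of zero cost are taken first.)

Apply it to $g'=\min\{g,\lceil c\rceil\}$. Theorem 3(b) then gives ratio $\Lambda(H)$. By (1) and (2), the candidate $X_\emptyset$ has ratio at most $H/(1-\kappa)$.

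For real-valued $g$, take $q=1$ and return the cheapest feasible set among $V$ and the sets $Z_S=\{i:f(i\mid S)=0\}$, $S\in\mathcal S$. If $S$ satisfies (5) for an optimum $O$, then $w_S(O)=0$. Hence $O\subseteq Z_S$, and $Z_S$ is feasible. By (1), $f(Z_S)\le f(S)\le(1+3n/L)f(O)$. ∎

### Proof of Theorem 2(a)

Let $O$ be optimal and let $U=\{i:f(i)\le b\}$, so that $O\subseteq U$. If $b=0$, return $U$. Assume $b>0$.

We use the standard density greedy procedure. Let $w$ be modular with $0\le w(i)\le b$ on $U$, and let $T>0$. The procedure Greedy$(w,T)$ starts with $X=\{i\in U:w(i)=0\}$. While $w(X)<T$ and $X\ne U$, it adds an element $i\in U\setminus X$ maximizing $g(i\mid X)/w(i)$. Its output satisfies

$$w(X)\le T+b,\qquad g(X)\ge\big(1-e^{-T/w(O)}\big)g(O), \tag{7}$$

where the last factor is read as $1$ if $w(O)=0$.

The first inequality is immediate. The second is clear if $w(O)=0$ or the output is $U$, because then $O\subseteq X$. Otherwise, whenever $i$ is added to the current set $X$,

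$$g(O)-g(X)\le\sum_{j\in O\setminus X}g(j\mid X)\le w(O)\,\frac{g(i\mid X)}{w(i)}.$$

So this step multiplies $\max\{0,g(O)-g(X)\}$ by at most $e^{-w(i)/w(O)}$. The added weights total at least $T$, which proves (7).

The algorithm generates the candidates below and returns the best one with $f(X)\le\sigma b$.

**Case $\sigma\ge4$.** Apply Proposition 5 with $q=\min\{1,\sigma L/(12n)\}$. Run Greedy$(w_S,\sigma b/4)$ for each $S\in\mathcal S$.

Suppose that $S=\emptyset$ or that $S$ satisfies (5) for $O$. Then $f(S)\le(1+\sigma/4)b$. By (1) and (7), the candidate has $f(X)\le(2+\sigma/2)b\le\sigma b$.

- For $S=\emptyset$, inequalities (2) and (7) give ratio at least $1-e^{-\sigma(1-\kappa)/4}$.
- If $S$ satisfies (5) and $q<1$, then $w_S(O)\le36nb/(\sigma L)$. The ratio is at least $1-e^{-\sigma^2L/(144n)}$.
- If $S$ satisfies (5) and $q=1$, then $w_S(O)=0$ and $g(X)\ge g(O)$. This covers every $\sigma\ge12n/L$.

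**Case $1\le\sigma<4$.** Here two standard constructions suffice, and neither violates the budget.

First run Greedy$(w_\emptyset,b)$. Its output is the union of two feasible sets: the last element added (if any) and the rest. By (2), (7) and subadditivity, one of them has ratio at least

$$\tfrac12\big(1-e^{-(1-\kappa)}\big)\ge\frac{1-\kappa}4\ge\frac{\sigma(1-\kappa)}{16}.$$

Next use the partitioning method (see Halldórsson [11]). Split $V$ into at most $2n/L$ parts of size at most $\lceil L\rceil$, and try every subset of every part. The intersections of $O$ with the parts are feasible. By subadditivity, one of them has ratio at least $L/(2n)\ge\sigma^2L/(32n)$.

Since $z\ge1-e^{-z}$, both cases give ratio at least $1-e^{-z}$, where

$$z=\max\Big\{\frac{\sigma(1-\kappa)}{16},\ \frac{\sigma^2L}{144n}\Big\}\ge\frac t{160}.\qquad∎$$

## 4. Lower bounds

We hide one random set $R$ in both functions, so that $R$ is unusually cheap for $f$ and unusually effective for $g$. Throughout this section, $L\ge\ln n$ and

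$$k=\lceil L+3\ln n\rceil,\qquad\text{so that}\qquad L\le k\le5L.$$

Say that a random pair $(f_R,g_R)$ is *hidden behind* a fixed pair $(f_0,g_0)$ if, for each fixed set $X$, the two pairs disagree at $X$ with probability at most $2ne^{-k}$. In all our instances, the numerical inputs do not depend on $R$. The next lemma is the usual indistinguishability argument [3].

**Lemma 6.** Suppose $(f_R,g_R)$ is hidden behind $(f_0,g_0)$. Run an algorithm making at most $e^L$ queries on $(f_R,g_R)$. With probability at least $1-4/n^2$, its output $X$ satisfies $f_R(X)=f_0(X)$ and $g_R(X)=g_0(X)$.

*Proof.* Fix the algorithm's coins and answer its queries, up to the query limit, using $(f_0,g_0)$. The queries and the output form at most $e^L+1$ sets that do not depend on $R$. The pairs agree on all of them except with probability $(e^L+1)\,2ne^{-k}\le4/n^2$. When they agree, the real execution is identical to this one. Now average over the coins. ∎

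It therefore suffices to show that every set on which the two pairs agree is a poor solution.

### 4.1 The cost function

We use the cost functions of [2, 3], with curvature introduced as in [1]. For a positive integer $\alpha$, let

$$f_0(X)=\kappa\min\{\alpha,|X|\}+(1-\kappa)|X|,$$

$$f_R(X)=\kappa\min\big\{\alpha,\ |X\setminus R|+\min\{k,|X\cap R|\}\big\}+(1-\kappa)|X|.$$

The function multiplied by $\kappa$ is the rank function of a truncated partition matroid. Hence $f_R$ is a polymatroid function of curvature at most $\kappa$. If $|R|=r$, then

$$f_0(X)\ge\min\{\alpha,|X|\},\qquad f_R(R)\le b:=k+(1-\kappa)r. \tag{8}$$

**Lemma 7.** Suppose that $\alpha r\le kn/16$ and that $\Pr[T\subseteq R]\le(2r/n)^{|T|}$ for all $T\subseteq V$. Then $\Pr[f_R(X)\ne f_0(X)]\le e^{-k}$ for every $X$.

*Proof.* Fix $X'\subseteq X$ of size $\min\{\alpha,|X|\}$. If $|X'\cap R|\le k$, then $X'$ is independent in the matroid, and so $f_R(X)=f_0(X)$. The complementary event has probability at most

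$$\binom\alpha k\Big(\frac{2r}n\Big)^k\le\Big(\frac{2e\alpha r}{kn}\Big)^k\le(e/8)^k\le e^{-k}.\qquad∎$$

**Cardinality instances.** Choose positive integers $\alpha$ and $r\le n$ with $\alpha r\le kn/16$. Let $R$ be a uniformly random $r$-subset of $V$, and let $g_R(X)=g_0(X)=|X|$. By Lemma 7, $(f_R,g_R)$ is hidden behind $(f_0,g_0)$.

### 4.2 A covering gadget

Let $s\ge2$ and $h\ge1$ be integers. Put $a=sh$ and $\lambda=1-1/s$, so that

$$4^{-h}\le\lambda^a\le e^{-h}. \tag{9}$$

Let $W$ be a ground set with a distinguished subset $J$ of size $2s$. We construct a function that is maximized by $J$, while a typical set needs $a$ elements to reach the maximum. The real-valued construction is in the spirit of Nemhauser and Wolsey [12]. We then make it integer-valued while keeping its values small.

Define

$$\chi(y)=\begin{cases}\lambda^y,&0\le y\le s,\\ \lambda^s(2-y/s),&s\le y\le2s.\end{cases}$$

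For $Y\subseteq W$, set

$$v_J(Y)=\min\big\{1-\lambda^a,\ 1-\chi(|Y\cap J|)\,\lambda^{|Y\setminus J|}\big\},\qquad v_0(Y)=1-\lambda^{\min\{a,|Y|\}}.$$

Call $Y$ *typical* if $|Y|\ge a$ or $|Y\cap J|\le s$.

**Lemma 8.** The function $v_J$ is a polymatroid function with $v_J(J)=1-\lambda^a$. It equals $v_0$ on typical sets.

*Proof.* For integers $0\le y<2s$ we have $\chi(y)-\chi(y+1)=\lambda^{\min\{y,s\}}/s$. These decrements are at least those of $\lambda^y$. Thus $\chi$ is decreasing and $0\le\chi(y)\le\lambda^y$.

Write $y=|Y\cap J|$ and $z=|Y\setminus J|$. The marginal gain of $1-\chi(y)\lambda^z$ is $\lambda^{\min\{y,s\}+z}/s$ for a new element of $J$. It is $\chi(y)\lambda^z/s$ for a new element outside $J$. Both expressions are nonnegative and nonincreasing in $y$ and $z$. So this is a polymatroid function, and truncation at $1-\lambda^a$ preserves that property.

The value at $J$ follows from $\chi(2s)=0$. If $y\le s$, then $\chi(y)\lambda^z=\lambda^{|Y|}$. If $|Y|\ge a$, then $\chi(y)\lambda^z\le\lambda^a$. In either case $v_J(Y)=v_0(Y)$. ∎

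For the integer version, put

$$M=2sa^24^h,\qquad D=\lfloor M(1-\lambda^a)\rfloor,\qquad\theta(x)=a^2-\big(\max\{0,a-x\}\big)^2,$$

and define

$$\gamma_J(Y)=\min\big\{D,\ \lfloor Mv_J(Y)\rfloor+\theta(|Y|)\big\}.$$

Define $\gamma_0$ in the same way from $v_0$.

**Lemma 9.** The function $\gamma_J$ is an integer-valued polymatroid function with $\gamma_J(J)=D\le M$. It equals $\gamma_0$ on typical sets. Moreover, $\gamma_0(Y)<D$ whenever $|Y|<a$.

*Proof.* The function $G(Y)=\lfloor Mv_J(Y)\rfloor+\theta(|Y|)$ is monotone, and $G(\emptyset)=0$. For submodularity it suffices to check, for distinct $i,j\notin Y$, that

$$G(Y\cup\{i\})+G(Y\cup\{j\})-G(Y)-G(Y\cup\{i,j\})\ge0.$$

If $|Y|\le a-2$, then $\theta$ contributes exactly $2$. The floor terms contribute more than $-2$, because $v_J$ is submodular.

If $|Y|\ge a-1$, then the three larger sets have at least $a$ elements, so they have the same $G$-value. The inequality then follows from monotonicity.

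Hence $G$ and its truncation $\gamma_J$ are polymatroid functions. The claims about $J$ and about typical sets follow from Lemma 8.

Finally, (9) gives $M\lambda^{a-1}/s\ge2a^2$. So for $|Y|\le a-1$,

$$\gamma_0(Y)\le M(1-\lambda^a)-\frac{M\lambda^{a-1}}s+a^2\le M(1-\lambda^a)-a^2<D.\qquad∎$$

### 4.3 Block instances

Let $h$ and $s$ be integers such that

$$1\le h\le\frac n{32k},\qquad2\le s\le k,\qquad\Big(\frac{4kh}n\Big)^{s/2}\le e^{-k}. \tag{10}$$

When $s=k$, the last condition follows from the first, since $e^2<8$.

Put $r_0=\sqrt{kn/(8h)}$, which is at least $2k$. Define

$$m=\lfloor r_0/(2s)\rfloor\ge1,\qquad r=2sm,\qquad\alpha=ma=hr/2.$$

Then $r_0/2\le r\le r_0$, and therefore

$$\alpha r\le\frac{kn}{16},\qquad\sqrt{\frac{knh}{128}}\le\alpha\le\sqrt{\frac{knh}{32}}\le\frac n{32}. \tag{11}$$

In particular $r\le2\alpha\le n$. Fix disjoint blocks $W_1,\dots,W_m\subseteq V$, each of size $N=\lfloor n/m\rfloor\ge2s$. Choose independent, uniformly random $2s$-subsets $R_j\subseteq W_j$, and let $R=\bigcup_jR_j$.

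Use the costs $f_R,f_0$ of Section 4.1. The *real block instance* has

$$g_R(X)=\sum_{j=1}^mv_{R_j}(X\cap W_j),\qquad g_0(X)=\sum_{j=1}^mv_0(X\cap W_j).$$

The *integer block instance* uses $\gamma$ in place of $v$.

**Lemma 10.** In both block instances, $(f_R,g_R)$ is hidden behind $(f_0,g_0)$.

*Proof.* Since $N\ge n/(2m)$, every $T\subseteq V$ satisfies

$$\Pr[T\subseteq R]\le(2s/N)^{|T|}\le(2r/n)^{|T|}.$$

Together with (11), this shows that Lemma 7 applies.

Fix $X$ and $j$. The set $X\cap W_j$ is atypical only if it has fewer than $a$ elements and more than $s$ of them lie in $R_j$. By (11) and (10), this has probability at most

$$\binom as\Big(\frac{2r}n\Big)^s\le\Big(\frac{2ehr}n\Big)^s=\Big(\frac{4e\alpha}n\Big)^s\le\Big(\frac{e^2kh}{2n}\Big)^{s/2}\le e^{-k}.$$

So the pairs disagree at $X$ with probability at most $(m+1)e^{-k}\le2ne^{-k}$. ∎

### 4.4 Proof of Theorem 1(b)

Set $L=K\ln n$, so that $k\le5K\ln n$. Let $n$ be large in terms of $K$.

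For an integer $1\le h\le n/(32k)$, choose $s$ as follows.

- If $h\le\sqrt n$, take $s=30K\le k$. Then $4kh/n\le n^{-1/3}$, so $(4kh/n)^{s/2}\le n^{-5K}\le e^{-k}$.
- If $h>\sqrt n$, take $s=k\le h$.

In both cases (10) holds and $s\le30Kh$. Hence there is a constant $A=A(K)\ge1$ such that

$$M=2s^3h^24^h\le2(30K)^3h^54^h\le e^{Ah}.$$

**Case $\ln d\ge A$.** Take

$$h=\big\lfloor\min\{(\ln d)/A,\ n/(32k)\}\big\rfloor\ge1.$$

Since $H\le2\ln d$, we have $h=\Omega_K(\min\{H,n/\ln n\})$. Use the integer block instance with $c=mD$. Its singleton values are at most $M\le d$. The set $R$ is feasible, so $\mathrm{OPT}\le b$ by (8).

Let $X$ be a feasible set on which the pairs agree. By Lemma 9, it has at least $a$ elements in every block. Thus $|X|\ge\alpha$ and $f_R(X)=f_0(X)\ge\alpha$. By (11), its approximation ratio is at least

$$\frac\alpha{k+(1-\kappa)r}\ge\frac12\min\Big\{\sqrt{\frac{nh}{128k}},\ \frac h{2(1-\kappa)}\Big\}=\Omega_K\Big(\min\Big\{\sqrt{\frac{nH}{\ln n}},\ \frac n{\ln n},\ \frac H{1-\kappa}\Big\}\Big).$$

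**Case $\ln d<A$.** Now $H=O_K(1)$. Use the cardinality instance with $c=\alpha=r=\lfloor\sqrt{kn}/4\rfloor$. Again $R$ is feasible. A feasible set on which the pairs agree has ratio at least

$$\frac r{k+(1-\kappa)r}\ge\frac12\min\Big\{\frac rk,\ \frac1{1-\kappa}\Big\}=\Omega_K\Big(\min\Big\{\sqrt{\frac{nH}{\ln n}},\ \frac H{1-\kappa}\Big\}\Big).$$

In both cases Lemma 6 completes the proof. ∎

### 4.5 Proof of Theorem 2(b)

Take $\delta=10^{-8}$. The hypothesis $1\le\sigma\le\delta n/L$ gives $n\ge10^8$ and

$$t\le\sigma+\delta\sigma\le2\delta n/L.$$

In both cases below, the budget is $b=k+(1-\kappa)r$, so $R$ is feasible. Let $X$ be a set on which the pairs agree and which satisfies $f_R(X)\le\sigma b$.

**Case $t\le1/2000$.** Use the cardinality instance with

$$r=\Big\lfloor\min\Big\{\frac k{1-\kappa},\ \frac n{48\sigma}\Big\}\Big\rfloor\ge1,\qquad\alpha=\lfloor2\sigma k\rfloor+1\le3\sigma k.$$

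Then $\alpha r\le kn/16$ and $\sigma b\le2\sigma k<\alpha$. By (8), $|X|\le2\sigma k$. Since $\mathrm{OPT}\ge r$,

$$\frac{g_R(X)}{\mathrm{OPT}}\le\frac{2\sigma k}r\le4\max\Big\{\sigma(1-\kappa),\ \frac{48\sigma^2k}n\Big\}\le960t<1-e^{-2000t}.$$

The last step uses $1-e^{-x}>x/2$ for $0<x\le1$.

**Case $t>1/2000$.** Use the real block instance with $s=k$ and $h=\lceil40960t\rceil$. Then

$$h\le43000t\le430000\,\delta n/k\le n/(32k),$$

so (10) holds.

Since $h\ge8192\sigma^2k/n$, inequality (11) gives $\sigma k\le\alpha/8$. Since $h\ge16\sigma(1-\kappa)$, we also have $\sigma(1-\kappa)r\le hr/16=\alpha/8$. Thus $\sigma b\le\alpha/4$, and (8) forces $|X|\le\alpha/4=ma/4$.

At least half of the blocks therefore contain at most $a/2$ elements of $X$. By (9), in each such block $v_0$ falls short of $1-\lambda^a$ by at least

$$\lambda^{a/2}(1-\lambda^{a/2})\ge2^{-h}(1-e^{-1/2})\ge2^{-h}/3.$$

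Since $\mathrm{OPT}=m(1-\lambda^a)\le m$,

$$\frac{g_R(X)}{\mathrm{OPT}}\le1-\frac{2^{-h}}6<1-e^{-3h}\le1-e^{-129000t}.$$

In both cases Lemma 6 proves the claim, with $C=129000$. ∎

## References

1. R. Iyer and J. Bilmes. Submodular optimization with submodular cover and submodular knapsack constraints. NIPS 2013. arXiv:1311.2106.
2. M. Goemans, N. Harvey, S. Iwata and V. Mirrokni. Approximating submodular functions everywhere. SODA 2009.
3. Z. Svitkina and L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. *SIAM J. Comput.* 40 (2011). arXiv:0805.1071.
4. Q. Duan. Three-terminal reachability-preserving minimum node cut: planar hardness and a general-graph $O(\sqrt n)$-approximation. arXiv:2606.14906, 2026.
5. L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2 (1982).
6. P.-J. Wan, D.-Z. Du, P. Pardalos and W. Wu. Greedy approximations for minimum submodular cover with submodular cost. *Comput. Optim. Appl.* 45 (2010).
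7. V. Crawford, A. Kuhnle and M. Thai. Submodular cost submodular cover with an approximate oracle. ICML 2019. arXiv:1908.00653.
8. M. Padmanabhan, Y. Zhu, S. Basu and A. Pavan. Maximizing submodular functions under submodular constraints. UAI 2023.
9. G. Nemhauser, L. Wolsey and M. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Program.* 14 (1978).
10. D. Karger, P. Klein and R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *J. ACM* 42 (1995).
11. M. Halldórsson. Approximations of weighted independent set and hereditary subset problems. *J. Graph Algorithms Appl.* 4 (2000).
12. G. Nemhauser and L. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Math. Oper. Res.* 3 (1978).
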